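# A short proof of the empirical central limit theorem for random landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko proved empirical central limit theorems for the levels of assignments, Hamiltonian cycles, spanning trees, directed polymers, branching random walks and spin glasses. The main difficulty is a covariance estimate for two sums that share few summands. He derived it from local limit theorems, treating lattice and nonlattice weights separately. We derive it in a few lines from the ordinary central limit theorem. The covariance per shared summand increases with the overlap, so it suffices to consider sums that share a fixed proportion of their summands. We give complete proofs for all six models, and remove the extra moment assumption for polymers in dimensions one and two.

## 1. Introduction

### 1.1 The theorem

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The *weights* $\xi_e$ are independent copies of a random variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Nothing else is assumed about $\xi$. For a finite set $t$ of indices and a finite nonempty family $T_n$ of such sets, put
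$$
X(t)=\frac1{\sqrt{|t|}}\sum_{e\in t}\xi_e,\qquad 
F_n(z)=\frac1{|T_n|}\sum_{t\in T_n}1_{X(t)\le z}.
$$

**Theorem A** ([K, Theorems 1–6]). *In models (a)–(e) below, as $n\to\infty$,*
$$
\{c_n(F_n(z)-\mathbb EF_n(z))\}_{z\in\mathbb R}\longrightarrow\{\varphi(z)W\}_{z\in\mathbb R}\tag{1}
$$
*in the sense of finite-dimensional distributions. In model (f), the convergence (2) holds in the same sense.*

**(a) Assignments.** $T_n$ is the set of perfect matchings of $K_{n,n}$, viewed as edge sets. Here $c_n=\sqrt n$ and $W\sim N(0,1)$.

**(b) Hamiltonian cycles.** $T_n$ is the set of Hamiltonian cycles of $K_n$. Here $c_n=\sqrt{n/2}$ and $W\sim N(0,1)$.

**(c) Spanning trees.** $T_n$ is the set of spanning trees of $K_n$. Here $c_n=\sqrt{n/2}$ and $W\sim N(0,1)$.

**(d) Directed polymers.** $T_n$ consists of the sets $\{(k,x_k):1\le k\le n\}$, where $0=x_0,x_1,\dots,x_n$ is a nearest-neighbour path in $\mathbb Z^d$.

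- For $d=1$, $c_n=(\pi n/4)^{1/4}$ and $W\sim N(0,1)$.
- For $d=2$, $c_n=(\pi n/\log n)^{1/2}$ and $W\sim N(0,1)$.
- For $d\ge3$, $c_n=\sqrt n$ and $W=-\sum_{k\ge1}\sum_xp_k(x)\xi_{(k,x)}$, where $p_k$ is the law of simple random walk at time $k$.

**(e) Branching random walk.** $T_n$ is generation $n$ of a Galton–Watson tree independent of the weights. Its offspring number $Z$ satisfies $Z\ge1$, $m=\mathbb EZ>1$ and $\mathbb EZ^2<\infty$. A particle is identified with the set of $n$ edges joining it to the root. Here $c_n=\sqrt n$ and
$$W=-\lim_{n\to\infty}\frac{\sqrt n}{|T_n|}\sum_{t\in T_n}X(t),$$
where the limit exists almost surely.

**(f) Spin glasses.** Let $(V_n,E_n)$ be finite simple graphs with $N=|E_n|\to\infty$, and let $T_n=\{-1,1\}^{V_n}$. In this model $F_n$ is formed from
$$X(t)=N^{-1/2}\sum_{e=\{x,y\}\in E_n}t(x)t(y)J_e,$$
where the $J_e$ are independent standard normal variables. Then, with $W\sim N(0,1)$,
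$$
\{\sqrt N(F_n(z)-\Phi(z))\}_{z\in\mathbb R}\longrightarrow\{z\varphi(z)W/\sqrt2\}_{z\in\mathbb R}.\tag{2}
$$

In [K], part (d) for $d=1,2$ also assumes $\mathbb E|\xi|^{2+\delta}<\infty$ for some $\delta>0$.

### 1.2 Previous work

The only proof of Theorem A that I know is Kabluchko's [K]. Following Taqqu's reduction method [T], he replaces $1_{X(t)\le z}$ by the first terms of its Hermite expansion. For non-Gaussian weights, the error is controlled by his main lemma [K, Lemma 1]. The proof of that lemma uses:

- the local limit theorems of Gnedenko and Stone;
- an anti-concentration bound deduced from them;
- a double-integral formula for the covariance, followed by a truncation;
- separate asymptotic analyses for lattice and nonlattice weights.

Part (e) with Bernoulli weights is due to Chen [C]. Gao and Liu [GL] prove an almost sure version of (e) by Edgeworth expansions. They allow more general branching, but require Cramér's condition and more than twelve moments of $\xi$. Dey and Terlov [DT] study Gibbs measures and partition functions in models (a)–(c), under exponential moment assumptions. These results do not give Theorem A for general weights of finite variance.

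### 1.3 What is new

We keep the linearization used in [K], and give a new proof that its error is small.

Let $T_n$ be any finite nonempty family of $n$-element sets. Write $\langle\cdot\rangle$ for the average over independent uniform $s,t\in T_n$, with the weights held fixed. Put
$$
R=|s\cap t|,\qquad q_e=\langle1_{e\in t}\rangle,\qquad L_n=\sqrt n\,\langle X(t)\rangle=\sum_eq_e\xi_e,
$$
$$
\Delta_n(z)=\sqrt n\,\bigl(F_n(z)-\mathbb EF_n(z)\bigr)+\varphi(z)L_n .
$$

**Theorem B.** *Let $z\in\mathbb R$ and $0<\varepsilon<1$. There is an $n_0$, depending only on $z$, $\varepsilon$ and the law of $\xi$, such that for all $n\ge n_0$ and all such families $T_n$,*
$$
\mathbb E\Delta_n(z)^2\le\varepsilon\langle R\rangle+\langle R\,1_{R>\varepsilon n}\rangle\le\varepsilon\langle R\rangle+\frac{\langle R^2\rangle}{\varepsilon n}.\tag{3}
$$

The first inequality contains the general criterion [K, Proposition 1].

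In most of the models, typical overlaps are bounded. Covariances must then be known to precision $o(1/n)$, which the central limit theorem cannot give directly. The new step is to compare every small overlap with the single overlap $\lceil\varepsilon n\rceil$, where precision $o(1)$ is enough. This replaces all four items listed in §1.2.

The comparison uses a classical inequality of Hoeffding [Ho, Theorem 5.1], whose short proof is included below. A closely related inequality gives the maximal correlation of partial sums [DKS]. Computing a covariance at proportional overlap by the central limit theorem is familiar from the noise stability of majority [O, Chapter 5].

The verifications for the individual models are also lighter:

- In (b) and (c), symmetry and a degree bound replace exact enumeration and the transfer current theorem.
- In (d), Lindeberg's condition replaces Lyapunov's. This removes the extra moment assumption, and no multidimensional local limit theorem is needed.
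- In (e), one expectation replaces the auxiliary submartingales of [K, Lemma 2].

Part (f) is Gaussian and does not involve the main lemma. There I give Kabluchko's argument in condensed form and claim no new idea.

## 2. The Gaussian estimate

Let $G,G'$ be jointly Gaussian standard normal variables with correlation $\rho$. The orthonormal Hermite polynomials form a basis of $L^2(\varphi)$ and satisfy
$$\mathbb E\,h_j(G)h_k(G')=\rho^k1_{j=k}.$$
This standard identity follows by comparing coefficients in $\mathbb E\,e^{aG-a^2/2}e^{bG'-b^2/2}=e^{\rho ab}$.

Fix $z$. Since $\mathbb E[G1_{G\le z}]=-\varphi(z)$ and $\mathbb E[(G^2-1)1_{G\le z}]=-z\varphi(z)$, the functions
$$
g_2(x)=1_{x\le z}-\Phi(z)+\varphi(z)x,\qquad g_3(x)=g_2(x)+\tfrac12z\varphi(z)(x^2-1)
$$
are the parts of degree at least $2$ and at least $3$ of the Hermite expansion $1_{x\le z}=\sum_jb_jh_j(x)$. As $\sum_{j\ge1}b_j^2=\operatorname{Var}1_{G\le z}\le\frac14$, we get
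$$
|\mathbb E\,g_k(G)g_k(G')|=\Bigl|\sum_{j\ge k}b_j^2\rho^j\Bigr|\le\tfrac14|\rho|^k,\qquad k=2,3.\tag{4}
$$

## 3. Proof of Theorem B

**Lemma 1** (Hoeffding). *Let $Y$ be a centred, square-integrable, symmetric function of i.i.d. variables $\xi_1,\dots,\xi_n$. Put*
$$v(r)=\mathbb E\bigl[\mathbb E(Y\mid\xi_1,\dots,\xi_r)^2\bigr].$$
*Then $v(r)/r$ is nondecreasing for $1\le r\le n$.*

*Proof.* The martingale differences $D_r=\mathbb E(Y\mid\xi_1,\dots,\xi_r)-\mathbb E(Y\mid\xi_1,\dots,\xi_{r-1})$ are orthogonal, so $v(r)=\sum_{j\le r}\mathbb ED_j^2$. Integrating out $\xi_1$ turns $D_{r+1}$ into
$$
\mathbb E(Y\mid\xi_2,\dots,\xi_{r+1})-\mathbb E(Y\mid\xi_2,\dots,\xi_r),
$$
which by symmetry has the law of $D_r$. Jensen's inequality gives $\mathbb ED_r^2\le\mathbb ED_{r+1}^2$. Thus $v(r)/r$ is the running average of a nondecreasing sequence. ∎

*Proof of Theorem B.* For any $n$-element set $t$, put
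$$
Y(t)=1_{X(t)\le z}-\mathbb P(X(t)\le z)+\varphi(z)X(t).
$$
This is a centred symmetric function of $n$ weights. Let $v_n$ be the corresponding function from Lemma 1, with $v_n(0)=0$. Given the weights in $s\cap t$, the variables $Y(s)$ and $Y(t)$ are independent and have the same conditional mean. Hence
$$
\mathbb E\,Y(s)Y(t)=v_n(|s\cap t|).
$$
Since $\Delta_n(z)=\sqrt n\,\langle Y(t)\rangle$, it follows that
$$
\mathbb E\Delta_n(z)^2=\langle n\,v_n(R)\rangle.\tag{5}
$$

We estimate $v_n$ at just two points. First,
$$v_n(n)=\mathbb EY(t)^2\le\bigl(\tfrac12+\varphi(z)\bigr)^2\le1.$$

Second, let $k=\lceil\varepsilon n\rceil$. Take any two $n$-element sets $s,t$ with $|s\cap t|=k$, not necessarily in $T_n$. Then
$$
v_n(k)=\operatorname{Cov}(1_{X(s)\le z},1_{X(t)\le z})+2\varphi(z)\,\mathbb E[1_{X(s)\le z}X(t)]+\varphi(z)^2\,\frac kn .
$$
Apply the central limit theorem to the three independent sums over $s\cap t$, $s\setminus t$ and $t\setminus s$. It shows that $(X(s),X(t))$ converges in law to a standard Gaussian pair $(G,G')$ with correlation $\varepsilon$. Each of the three terms therefore tends to its Gaussian counterpart. For the middle term, we use that $1_{X(s)\le z}X(t)$ is bounded in $L^2$, hence uniformly integrable. By (4),
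$$
v_n(k)\longrightarrow\mathbb E\,g_2(G)g_2(G')\le\varepsilon^2/4 .
$$
So $v_n(k)\le\varepsilon^2$ for all $n\ge n_0$, where $n_0$ does not depend on $T_n$.

Lemma 1 now gives
$$
n\,v_n(r)\le\begin{cases}\dfrac{nr}k\,v_n(k)\le\varepsilon r,&0\le r\le\varepsilon n,\\[2mm] r\,v_n(n)\le r,&\varepsilon n<r\le n.\end{cases}
$$
Inserting this into (5) proves the first inequality in (3). The second follows from $1_{R>\varepsilon n}\le R/(\varepsilon n)$. ∎

## 4. Proof of Theorem A

For a deterministic family $T_n$ of $n$-element sets, put
$$a_n=\langle R\rangle=\sum_eq_e^2=\mathbb EL_n^2.$$

**Corollary 2.** *If $\langle R^2\rangle=o(na_n)$, then $\mathbb E\Delta_n(z)^2=o(a_n)$ for every $z$. If also $\max_eq_e^2=o(a_n)$, then (1) holds with $W\sim N(0,1)$ for any $c_n\sim\sqrt{n/a_n}$.*

*Proof.* For the first claim, divide (3) by $a_n$, let $n\to\infty$, and then let $\varepsilon\to0$.

For the second, put $w_e=q_e/\sqrt{a_n}$, so that $\sum_ew_e^2=1$ and $\max_ew_e\to0$. For every $\delta>0$,
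$$
\sum_e\mathbb E\bigl[w_e^2\xi^2\,1_{w_e|\xi|>\delta}\bigr]\le\mathbb E\bigl[\xi^2\,1_{|\xi|\max_ew_e>\delta}\bigr]\to0 .
$$
By Lindeberg's theorem, $L_n/\sqrt{a_n}$ converges in law to $N(0,1)$. Finally,
$$
\sqrt{n/a_n}\,\bigl(F_n(z)-\mathbb EF_n(z)\bigr)=-\varphi(z)\frac{L_n}{\sqrt{a_n}}+\frac{\Delta_n(z)}{\sqrt{a_n}}.
$$
The last term tends to $0$ in probability, and $L_n$ does not depend on $z$. This gives joint convergence at any finitely many points. ∎

### (a)–(c) Assignments, cycles and trees

For spanning trees the sets have $n-1$ elements, so we use Corollary 2 with $n-1$ in place of $n$.

By symmetry, $q_e$ is the same for all edges. In the three models it equals $1/n$, $2/(n-1)$ and $2/n$ respectively. Hence $q_e\to0$, while $a_n=|t|\,q_e$ tends to $1$, $2$ and $2$. These limits give the stated $c_n$, so it suffices to show that $\langle R^2\rangle=O(1)$.

Put $q_{ef}=\langle1_{e\in t}1_{f\in t}\rangle$. Since $\sum_{e,f}q_{ef}=|t|^2\le n^2$,
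$$
\langle R^2\rangle=a_n+\sum_{e\ne f}q_{ef}^2\le a_n+n^2\max_{e\ne f}q_{ef}.
$$
It remains to check that $q_{ef}=O(n^{-2})$ for $e\ne f$. For assignments, $q_{ef}$ is $0$ or $1/(n(n-1))$. For cycles and trees we use invariance under relabelling of the vertices.

- There are of order $n^4$ pairs of disjoint edges. They share one value of $q_{ef}$, and their total is at most $n^2$. So this value is $O(n^{-2})$.
- Suppose $e$ and $f$ meet at a vertex, and let $D$ be its degree in $t$. Then $q_{ef}=\langle D(D-1)\rangle/((n-1)(n-2))$. For a cycle, $D=2$. For a uniform tree, $D-1$ counts the occurrences of the vertex in the Prüfer code, so it is $\mathrm{Binomial}(n-2,1/n)$. In both cases $\langle D^2\rangle=O(1)$. ∎

### (d) Directed polymers

Here $q_{(k,x)}=p_k(x)$ for $k\le n$, and $R$ counts the times $1\le k\le n$ at which two independent simple random walks meet. They meet at time $k$ with probability $u_k=\sum_xp_k(x)^2=p_{2k}(0)$. Thus $a_n=\sum_{k=1}^nu_k$, and by the Markov property,
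$$
\langle R^2\rangle=a_n+2\sum_{1\le j<k\le n}u_ju_{k-j}\le a_n+2a_n^2 .
$$
The classical facts on return probabilities (Pólya's theorem and its usual proof, see [D]) are:

- for $d=1$, $u_k=4^{-k}\binom{2k}k\sim(\pi k)^{-1/2}$, so $a_n\sim2\sqrt{n/\pi}$;
- for $d=2$, $u_k=\bigl(4^{-k}\binom{2k}k\bigr)^2\sim(\pi k)^{-1}$, so $a_n\sim(\log n)/\pi$;
- for $d\ge3$, $\sum_ku_k<\infty$.

In every case $a_n=o(n)$, so $\langle R^2\rangle=o(na_n)$.

For $d=1,2$ we have $q_e\le1$ and $a_n\to\infty$, so Corollary 2 gives the result. For $d\ge3$ the sequence $a_n$ is bounded. Hence $\Delta_n(z)\to0$ in $L^2$, and the orthogonal sums $L_n=\sum_{k\le n}\sum_xp_k(x)\xi_{(k,x)}$ converge in $L^2$ to $-W$. This proves (1). ∎

### (e) Branching random walk

Put $U_n=|T_n|/m^n$. We use the standard fact [Ha, Chapter I, §8] that, when $m>1$ and $\mathbb EZ^2<\infty$, the quantity $K=\sup_{n\ge0}\mathbb EU_n^2$ is finite and $U_n$ converges almost surely to a limit that is positive on survival. Survival is certain here because $Z\ge1$.

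For $1\le k\le n$, we have $R\ge k$ exactly when $s$ and $t$ have the same ancestor in generation $k$. The expected number of such ordered pairs is $m^k\,\mathbb E|T_{n-k}|^2\le Km^{2n-k}$. Since $R\le R^2=\sum_{k\ge1}(2k-1)1_{R\ge k}$,
$$
\mathbb E\bigl[U_n^2\langle R\rangle\bigr]\le\mathbb E\bigl[U_n^2\langle R^2\rangle\bigr]\le K\sum_{k\ge1}(2k-1)m^{-k}=:K'<\infty .
$$

Neither $n_0$ nor the conditional mean of $F_n(z)$ given the tree depends on the tree. We may therefore apply (3) conditionally on the tree, multiply by $U_n^2$ and take expectations:
$$
\mathbb E\bigl[U_n^2\Delta_n(z)^2\bigr]\le K'\Bigl(\varepsilon+\frac1{\varepsilon n}\Bigr),\qquad n\ge n_0 .
$$
As $\varepsilon$ is arbitrary and $\lim U_n>0$, it follows that $\Delta_n(z)\to0$ in probability.

Call $\sum_{e\in t}\xi_e$ the position of the particle $t$. Then $U_nL_n$ is $m^{-n}$ times the sum of the positions in generation $n$. As observed in [C], this is a martingale, because the children of a particle at $x$ have expected total position $mx$. Its second moment is $\mathbb E[U_n^2\langle R\rangle]\le K'$, so it converges almost surely. Hence $L_n$ converges almost surely, and (1) holds with $W=-\lim L_n$. ∎

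### (f) Spin glasses

Let $\langle\cdot\rangle$ denote the average over independent uniform spin configurations $s,t$. For $e=\{x,y\}$ write $t_e=t(x)t(y)$. Then $\langle t_e\rangle=0$ and $\langle t_et_f\rangle=1_{e=f}$. Hence $\langle X(t)\rangle=0$ and $\langle X(t)^2\rangle=N^{-1}\sum_eJ_e^2$. By the definition of $g_3$,
$$
\sqrt N\,(F_n(z)-\Phi(z))=\frac{z\varphi(z)}{\sqrt2}\cdot\frac{\sum_e(1-J_e^2)}{\sqrt{2N}}+\sqrt N\,\langle g_3(X(t))\rangle.\tag{6}
$$
By the central limit theorem, $\sum_e(1-J_e^2)/\sqrt{2N}$ converges in law to $N(0,1)$. It remains to show that the last term of (6) tends to $0$.

The Gaussian variables $X(s)$ and $X(t)$ have correlation $\rho=N^{-1}\sum_es_et_e$. Expanding the fourth power shows that $N^4\langle\rho^4\rangle$ counts the ordered quadruples of edges that cover each vertex an even number of times. These are of two kinds.

- Two pairs of equal edges. There are at most $3N^2$ such quadruples.
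- The four edges of a 4-cycle. Choose the first edge, the opposite edge and its position in the quadruple, and then the other two edges in order. This gives at most $N\cdot3N\cdot4=12N^2$ quadruples.

So $\langle\rho^4\rangle\le15N^{-2}$. By (4) and Jensen's inequality, the last term of (6) has second moment at most
$$
N\langle|\rho|^3\rangle\le N\,(15N^{-2})^{3/4}\longrightarrow0 .
$$
This proves (2) and completes the proof of Theorem A. ∎
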